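\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lang}{\mathrm{L}}
\newcommand{\BCL}[1]{\mathbf{r}\text{-}\mathbf{BCL}(#1)_\omega}
\newcommand{\bS}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\bP}[1]{\mathbf{\Pi}^0_{#1}}
\newcommand{\bD}[1]{\mathbf{\Delta}^0_{#1}}
\newcommand{\scan}{\mathrm{scan}}
\newcommand{\new}{\mathrm{new}}

\title{On the Number of Counters Needed\\ by Petri Nets over Infinite Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finkel and Skrzypczak showed that B\"uchi automata with four blind counters reach every Wadge degree of an effective analytic set, and asked what happens with fewer counters. We prove that two blind counters are enough and that one is not. A single blind counter nevertheless reaches every Borel rank of an effective analytic set. In particular it yields $\bS{\alpha}$-complete and $\bP{\alpha}$-complete $\omega$-languages for every recursive ordinal $\alpha\geq1$.

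The threshold is the same for the inclusion and equivalence problems: they are $\Pi^1_2$-complete from two counters on, and $\Sigma^0_2$-complete for one counter.
\end{abstract}

\section{Introduction}

Machines reading infinite words can be compared through the places their languages occupy in the Borel hierarchy and in the much finer Wadge hierarchy. Finite B\"uchi automata stay inside $\bD{3}$, and their Wadge degrees were described by Wagner~\cite{Wag79}. Non-deterministic Turing machines accept exactly the effective analytic sets, that is, the lightface class $\Sigma^1_1$. Finkel~\cite{Fin06} proved that one counter with zero tests already gives all the Wadge degrees of this class.

Petri nets, whose infinite behaviour was first considered by Valk~\cite{Val83}, correspond to automata with \emph{blind} counters, which cannot be tested for zero. In the deterministic case their Wadge hierarchy is known~\cite{DFR14}. For non-deterministic nets, the main theorem of Finkel and Skrzypczak~\cite{FS21}, which goes back to~\cite{Fin17}, says that four blind counters give all the Wadge degrees of effective analytic sets. They deduce that inclusion and equivalence are $\Pi^1_2$-complete for four counters.

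Much less was known below four counters. One blind counter can accept a $\bS{3}$-complete set~\cite{FS14} and a $\mathbf{\Sigma}^1_1$-complete set~\cite{Skr18}, and its universality problem is undecidable~\cite{BGHH17}. The paper~\cite{FS21} ends by asking for the Borel and Wadge hierarchies of automata with fewer than four blind counters, and in particular whether one counter can accept a Borel set of rank greater than~$3$.

We determine the least number of counters for which each of these results holds. For the Wadge hierarchy it is two: two counters give all the degrees of effective analytic sets (Theorem~\ref{thm:two}), while one counter misses the degree of a simple hyperarithmetical set (Theorem~\ref{thm:missing}). For the Borel hierarchy it is one (Theorem~\ref{thm:borel}). For $\Pi^1_2$-completeness of inclusion and equivalence it is two, since with one counter these problems are $\Sigma^0_2$-complete (Theorem~\ref{thm:decision}). We also answer two further questions on one counter. Deciding whether the language is Borel is highly undecidable, which was left open in~\cite{FS21}. It is consistent that the language is neither Borel nor $\mathbf{\Sigma}^1_1$-complete, which was left open in~\cite{Fin17}.

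Several ingredients come from earlier work. Adding an open set of faulty codes to the language, and using two counters with a known sum, are ideas of Finkel's four counter construction. Choosing one block in each phase, so that the counter follows a descending chain on ever larger scales, is Skrzypczak's idea~\cite{Skr18}. The use of one blind counter to supervise a machine with incrementing errors follows Hofman and Totzke~\cite{HT14}. Detecting errors through a product of two quantities is in the spirit of~\cite{CLLLM21}. The main new point is the treatment of words with infinitely many errors in Section~\ref{sec:borel}. Our one counter automaton accepts some of them, and we arrange that these form a $\bD{4}$ set.

Sections~\ref{sec:basic} and~\ref{sec:hier} fix notation and list the classical facts we use. Section~\ref{sec:two} deals with two counters. Sections~\ref{sec:missing} and~\ref{sec:borel} give the negative and the positive result for one counter. Decision problems are treated in Section~\ref{sec:decision}.

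\section{Basic notions}\label{sec:basic}

Alphabets are finite and have at least two letters. For $L\subseteq\Sigma^\omega$ and $u\in\Sigma^*$ we put $u^{-1}L=\{x\mid ux\in L\}$.

\subsection{Counter automata}

We use the model of~\cite{FS21}. A real time \emph{$k$-blind-counter B\"uchi automaton} $\A$ has a finite set $Q$ of states, an initial state $q_0$, a set of accepting states, and transitions $(q,a,g,d,q')$, where $a$ is a letter, $g\in\{0,1\}^k$, $d\in\{-1,0,1\}^k$ and $g+d\geq0$. Such a transition leads on $a$ from the configuration $(q,c)\in Q\times\N^k$ to $(q',c+d)$, provided that $c\geq g$. The language $\lang(\A)$ consists of the $\omega$-words having a run from $(q_0,0)$ that visits accepting states infinitely often. The class of these languages is $\BCL{k}$. It is effectively closed under finite unions and effectively contained in $\Sigma^1_1$.

Write $(q,c)\preceq(q,c')$ if $c\leq c'$. Runs are \emph{monotone}: adding a fixed vector of $\N^k$ to all the configurations of a run gives a run. Let $M_\A(u)$ be the downward closure of the finite set of configurations reachable on $u$. By monotonicity,
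\begin{equation}\label{eq:mono}
M_\A(u)\subseteq M_\A(u')\quad\Longrightarrow\quad u^{-1}\lang(\A)\subseteq u'^{-1}\lang(\A).
\end{equation}
The lemmas of Dickson and Higman give the following.

\begin{fact}\label{f:wqo}
Every infinite sequence of sets $M_\A(u_i)$ has an infinite subsequence that is non-decreasing for inclusion.
\end{fact}

\subsection{Register programs}

A \emph{program} is a finite directed graph with an initial vertex. Each edge carries either an instruction $x^+$, $x^-$ or $x^0$ on one of finitely many \emph{registers} $x$, or a \emph{signal}. The automata we construct read words over the set $\Gamma$ of edges of a program.

Along any word over $\Gamma$ the registers have contents, initially $0$, which we think of as numbers of tokens. The instruction $x^+$ adds a token to $x$, and $x^-$ removes one if there is one. Nothing else changes a content. An occurrence of $x^-$ when $x$ is empty is an \emph{error}. An occurrence of $x^0$ when $x$ is not empty is a \emph{lie}. A word is \emph{honest} if it is a path from the initial vertex and has no lie. It is \emph{exact} if it is honest and has no error.

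\begin{lemma}\label{l:lie}
The set $\Lambda$ of $\omega$-words containing a lie is open and belongs to $\BCL{1}$.
\end{lemma}

\begin{proof}
The automaton guesses a register $x$ and a position. From there it adds $1$ at each $x^+$ and subtracts $1$ at each $x^-$. At an occurrence of $x^0$ it may subtract $1$ and enter an accepting sink. Before the sink its counter never exceeds the content of $x$, so it accepts only words with a lie. Given a lie on $x$, it accepts by guessing the last earlier position at which $x$ was empty.
\end{proof}

The programs of Sections~\ref{sec:two} and~\ref{sec:borel} change contents only by \emph{transfers} $x^-y^+$ and by \emph{creations} $x^+$. A decrement can be replaced by a transfer to a trash register, so such programs can carry out any computable procedure~\cite{Min67}. Apart from explicit choices of an input letter, every branching is between $x^0$ and $x^-$ for some $x$. Hence exact words follow the intended computation. The \emph{mass} of a set of registers is the sum of their contents. A transfer inside the set preserves the mass, unless it contains an error, in which case it raises the mass by one.

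Each register $x$ has a \emph{shadow} $x'$, an extra register used only in the routine
\[
\scan_x(R)=(x^-\,x'^+\,R)^*\;x^0\;(x'^-\,x^+)^*\;x'^0 ,
\]
where $R$ is a piece of program not involving $x$ or $x'$. For a set $G$ of registers, $\scan_G(R)$ is the concatenation of the routines $\scan_x(R)$ for $x\in G$. Errors on $x'$ count as errors on $x$.

\begin{lemma}\label{l:scan}
In an honest word, $\scan_G(R)$ increases the content of each $x\in G$ by the number of errors made on $x$. The number of executions of $R$ lies between the mass of $G$ before the scan and its mass after the scan.
\end{lemma}

\begin{proof}
Let $x$ contain $m$ tokens. The shadow is empty at the start, since every scan of $x$ ends with $x'^0$. The first loop runs $m_1\geq m$ times, with $m_1-m$ errors. The second runs $m_2\geq m_1$ times, with $m_2-m_1$ errors, and leaves $m_2$ tokens in $x$.
\end{proof}

\section{Hierarchies in Cantor space}\label{sec:hier}

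We refer to~\cite{Kec95,Mos80} for the Borel classes $\bS{\alpha}$, $\bP{\alpha}$, $\bD{\alpha}$ and for the effective classes, written in lightface. The \emph{rank} of a Borel set is the least $\alpha$ such that the set is in $\bS{\alpha}\cup\bP{\alpha}$. We write $L\leq_W L'$ if $L=f^{-1}(L')$ for some continuous $f$. The \emph{Wadge degrees} are the classes of the associated equivalence $\equiv_W$. Boolean combinations are always finite.

The first fact is the Kleene--Brouwer normal form~\cite[Section~4A]{Mos80}.

\begin{fact}\label{f:kb}
From an index of a $\Sigma^1_1$ set $L\subseteq\Sigma^\omega$ one can compute an algorithm that assigns to each $\sigma\in\Sigma^*$ a linear order $<_\sigma$ on $\{0,\dots,|\sigma|\}$ with the following properties. The element $0$ is the greatest, and $<_{\sigma a}$ extends $<_\sigma$. A word $x$ is in $L$ if and only if the union $<_x$ of the orders of its prefixes has an infinite descending chain.
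\end{fact}

Indeed, membership in $L$ is ill-foundedness of a tree on $\N$ computed from $x$. Number the finite sequences of integers, starting with the empty one. Order those in the tree by the Kleene--Brouwer order, and put the others below them in the order of their numbers.

\begin{fact}\label{f:bc}
\begin{enumerate}
\item Every Boolean combination of open sets is Wadge equivalent to a regular $\omega$-language.
\item If $K$ is analytic and is not a Boolean combination of open sets, then every Boolean combination of open sets is Wadge reducible to $K$.
\end{enumerate}
\end{fact}

For the first item see~\cite{Wag79,Sel98}. For Borel $K$, the second follows from Wadge's lemma \cite[21.14]{Kec95}: any Borel set $B$ reduces to $K$, unless $K$ reduces to the complement of $B$. Otherwise it follows from Hurewicz's theorem \cite[21.18]{Kec95}: an analytic set that is not in $\bS{2}$ is $\bP{2}$-hard.

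Finally, $\Sigma^1_1$ contains $\bS{\alpha}$-complete and $\bP{\alpha}$-complete sets for every recursive $\alpha\geq1$. The supremum of the ranks of the Borel sets in $\Sigma^1_1$ is an ordinal $\gamma^1_2>\omega_1^{\mathrm{CK}}$~\cite{KMS89}.

\section{Wadge degrees of $\omega$-languages of two counter Petri nets}\label{sec:two}

\begin{theorem}\label{thm:two}
Every effective analytic set is Wadge equivalent to an $\omega$-language in $\BCL{2}$. Hence, for every $k\geq2$, the classes $\BCL{k}$ and $\Sigma^1_1$ have the same Wadge degrees.
\end{theorem}

Fix $L\subseteq\Sigma^\omega$ in $\Sigma^1_1$ and orders as in Fact~\ref{f:kb}. Our program has a set $X$ of registers, not counting shadows. It stores a word $\sigma$, initially empty, and works in \emph{phases}. In a phase it goes through all pairs $k,l\leq|\sigma|$ with $l\leq_\sigma k$. For each pair it arranges that a register $x_1$ holds $k$ tokens and a register $x_2$ holds $l$ tokens, and then executes the \emph{block}
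\[
\scan_{x_1}(\triangleright)\quad\scan_X(\triangleleft)\quad\scan_{X\setminus\{x_2\}}(\triangleright),
\]
where $\triangleright$ and $\triangleleft$ are signals. The graph has two copies of this block. The \emph{accepting} copy is used when $l<_\sigma k$, and the other when $l=k$. At the end of the phase the program chooses a letter and appends it to $\sigma$.

For $x\in\Sigma^\omega$, let $h(x)$ be the exact $\omega$-word in which the chosen letters spell $x$. The map $h$ is a homeomorphism onto the closed set of all exact $\omega$-words.

\begin{lemma}\label{l:two}
One can construct a $2$-blind-counter automaton $\A_2$ with $\lang(\A_2)=\Lambda\cup h(L)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:lie}, it suffices to give an automaton that accepts, among the words without a lie, exactly those of $h(L)$. It checks that the input is a path from the initial vertex, and it increments its counter $C_2$ at each creation. In each phase it chooses exactly one block. In that block, each $\triangleright$ moves a unit from $C_1$ to $C_2$, and each $\triangleleft$ moves a unit from $C_2$ to $C_1$. It visits an accepting state at the end of each chosen accepting block.

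Thus $C_1+C_2$ is always the number $N$ of creations so far. On an honest word, the mass of $X$ at the start of a block is $N$ plus the number of earlier errors. By Lemma~\ref{l:scan} the middle scan has at least that many signals $\triangleleft$, whereas a run that chooses the block can afford at most $N$. So no error precedes a block that is chosen and completed. An accepting run completes infinitely many chosen blocks, and therefore the input is some $h(x)$.

On $h(x)$, suppose that a run enters the block for $(k,l)$ with $C_1=c$ and chooses it. The first scan requires $c\geq k$ and leaves $C_2=N-c+k$. The second requires $C_2\geq N$. So the block can be completed if and only if $c=k$. In that case $C_1=N$ after the second scan, and $C_1=l$ after the third.

The runs on $h(x)$ thus correspond to the sequences $0=k_0\geq_x k_1\geq_x\cdots$ with $k_{n+1}\leq n$. The accepting runs are those with infinitely many strict inequalities. Any descending chain yields such a sequence, by repeating each element until the next one is available. Hence $h(x)$ is accepted if and only if $x\in L$.
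\end{proof}

\begin{proof}[End of proof of Theorem~\ref{thm:two}]
By Fact~\ref{f:bc}(1) we may assume that $L$ is not a Boolean combination of open sets. Let $L'=\Lambda\cup h(L)$. The map $h$ shows that $L\leq_W L'$. We define a reduction $f$ in the other direction.

For a finite exact word $s$, let $\sigma(s)$ be the sequence of letters chosen in $s$. Call $s\in\Gamma^*$ \emph{good} if it is exact and $\sigma(s)^{-1}L$ is not a Boolean combination of open sets. The empty word is good. If all prefixes of $w\in\Gamma^\omega$ are good, then $w=h(x)$ for some $x$, and we put $f(w)=x$.

Otherwise write $w=sew'$, where $e\in\Gamma$ and $se$ is the shortest prefix that is not good. The set $(se)^{-1}L'$ is a Boolean combination of open sets. Indeed, if $se$ is not exact, this set is open. If $se$ is exact, it is the union of an open set and a closed copy of $\Sigma^\omega$ intersected with the corresponding copy of $\sigma(se)^{-1}L$. By Fact~\ref{f:bc}(2) there is a continuous reduction $f_{se}$ of $(se)^{-1}L'$ to $\sigma(s)^{-1}L$. Put $f(w)=\sigma(s)f_{se}(w')$.

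Whenever $s$ is a good prefix of $w$, the word $f(w)$ begins with $\sigma(s)$. It follows that $f$ is continuous. By construction $L'=f^{-1}(L)$.
\end{proof}

\section{A Wadge degree missed by one counter Petri nets}\label{sec:missing}

Let $H_n\subseteq\{0,1\}^\omega$, for $n\geq1$, be the standard $\bS{n}$-complete sets, which are uniformly arithmetical. The set $H=\bigcup_{n\geq1}0^n1H_n$ is in $\Delta^1_1$ and has rank $\omega$.

\begin{theorem}\label{thm:missing}
Every $\omega$-language in $\BCL{1}$ that is Wadge reducible to $H$ has finite rank. In particular, no $\omega$-language in $\BCL{1}$ is Wadge equivalent to $H$.
\end{theorem}

Fix a $1$-blind-counter automaton $\A$ and let $L=\lang(\A)$. For $\kappa\in Q\times\{0,1\}$ let $U_\kappa=\{u\mid\kappa\in M_\A(u)\}$. Let $V_\kappa$ be the set of non-empty words having a run that starts in $\kappa$, visits an accepting state, and ends in a configuration $\succeq\kappa$. The next lemma is a version of the classical decomposition of context-free $\omega$-languages.

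\begin{lemma}\label{l:cut}
We have $U_\kappa V_\kappa^\omega\subseteq L$ for every $\kappa$. Conversely, for every $w\in L$ there are $\kappa$ and an infinite set of positions of $w$ such that every prefix ending at one of them is in $U_\kappa$, and every factor between two of them is in $V_\kappa$.
\end{lemma}

\begin{proof}
The inclusion follows from monotonicity. Consider an accepting run on $w$. If the counter is infinitely often $0$, take the positions where this happens and let $c=0$. Otherwise let $c=1$, and take the infinitely many positions where the counter is positive and not larger than any later value. From such a position on, the run can be shifted down so as to start with the value $1$. It then stays positive, so it is still a run. In both cases, thin out the positions so that they carry the same state $q$ and an accepting state is visited between any two of them. Take $\kappa=(q,c)$.
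\end{proof}

\begin{lemma}\label{l:bound}
There is an integer $n$ such that every set $u^{-1}L$ of finite rank is in $\bS{n}$.
\end{lemma}

\begin{proof}
Let $n(\kappa,u)$ be the least integer $m\geq1$ for which some $S\in\bS{m}$ satisfies $V_\kappa^\omega\subseteq S\subseteq u^{-1}L$, and let it be $\infty$ if there is none. By~\eqref{eq:mono}, $M_\A(u)\subseteq M_\A(u')$ implies $n(\kappa,u')\leq n(\kappa,u)$. By Fact~\ref{f:wqo}, no sequence $n(\kappa,u_1),n(\kappa,u_2),\dots$ is strictly increasing. So the finite values of $n(\kappa,u)$ are bounded by some $n$.

Suppose that $u^{-1}L$ has finite rank. If $uv\in U_\kappa$, then $(uv)^{-1}L$ has finite rank and contains $V_\kappa^\omega$. Hence there is $S_{\kappa,v}\in\bS{n}$ with $V_\kappa^\omega\subseteq S_{\kappa,v}\subseteq(uv)^{-1}L$. By Lemma~\ref{l:cut}, $u^{-1}L$ is the union of the countably many sets $vS_{\kappa,v}$.
\end{proof}

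\begin{proof}[End of proof of Theorem~\ref{thm:missing}]
Let $L=f^{-1}(H)$ with $f$ continuous. Every $w\in L$ has a prefix $u$ such that $f$ maps all extensions of $u$ into a single set $0^m1\{0,1\}^\omega$. Then $u^{-1}L$ has finite rank. So $L$ is a countable union of sets $u(u^{-1}L)$, each of which is in $\bS{n}$ by Lemma~\ref{l:bound}.
\end{proof}

\section{Borel ranks of $\omega$-languages of one counter Petri nets}\label{sec:borel}

\begin{theorem}\label{thm:borel}
The classes $\BCL{1}$ and $\Sigma^1_1$ have the same Borel ranks, and they contain complete sets for the same classes $\bS{\alpha}$ and $\bP{\alpha}$. In particular, $\BCL{1}$ contains $\bS{\alpha}$-complete and $\bP{\alpha}$-complete sets for every recursive $\alpha\geq1$, and the supremum of its Borel ranks is $\gamma^1_2$.
\end{theorem}

The theorem will follow from this proposition.

\begin{proposition}\label{p:one}
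From an index of a $\Sigma^1_1$ set $L\subseteq\Sigma^\omega$ one can construct a $1$-blind-counter automaton $\A_1$ such that $L\leq_W\lang(\A_1)$ and
\[
\lang(\A_1)=D\cup\bigcup_{n\in\N}f_n^{-1}(L).
\]
Here $D\in\bD{4}$, the maps $f_n\colon W_n\to\Sigma^\omega$ are continuous, and their domains $W_n$ are $\bP{2}$ sets disjoint from each other and from $D$.
\end{proposition}

\subsection{The program and the automaton}

The registers form two groups, and transfers never leave a group. The group $G_1$ consists of work registers, a trash register $t$, and two registers $v,\bar v$. The group $G_2$ is $\{z,\bar z\}$. We write $Y$ and $Z$ for the masses of $G_1$ and $G_2$. We use three signals $\bullet$, $\ominus$, $\oplus$.

The program begins with $v^+z^+$. Afterwards a token is created in a register $x$ only through
\[
\new(x)=\scan_{G}(\bullet)\;x^+,\qquad\text{where $G$ is the group not containing $x$.}
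\]
Zero tests, transfers and the routines $\new(x)$ are called \emph{ordinary moves}. A \emph{drop} is a single signal $\ominus$. A \emph{raise} is the sequence $\new(t)\,\new(z)\,\oplus$. A \emph{probe} is
\[
\scan_{G_2}\big(\scan_{G_1}(\ominus)\big)\quad\scan_{G_2}\big(\scan_{G_1}(\oplus)\big),
\]
and the position between its two halves is its \emph{centre}.

The program works in phases numbered from $0$. Let $Z_n$ be the value of $Z$ at the start of phase $n$, and let $u_n$ be the mass of $\{v,\bar v\}$ at that time. Tokens never leave $\{v,\bar v\}$; the program reads this mass by moving them between $v$ and $\bar v$. One work register holds the code of a word $\sigma\in\Sigma^*$. Every integer is a code, and $0$ codes the empty word. Let $r_\sigma(k)$ be the number of elements below $k$ in the order $<_\sigma$ of Fact~\ref{f:kb}. Phase $n$ has three steps.

\begin{enumerate}
\item Empty the other work registers and read $u_n$. Move all tokens of $\bar z$ to $z$. Then move the tokens of $z$ to $\bar z$ one by one, executing $\new(v)$ for each. No other step puts tokens into $\{v,\bar v\}$. Read the new mass $u_{n+1}$ of this pair.
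\item Choose a letter $a$. For each $k\leq|\sigma|$ and $\varepsilon\in\{0,1\}$, starting with $k=\varepsilon=0$, execute the \emph{block} $B(k,\varepsilon)$. It consists of
\[
(2r_\sigma(k)+\varepsilon)u_n\ \text{drops},\qquad\text{one probe},\qquad 2r_{\sigma a}(k)u_{n+1}+\varepsilon u_n\ \text{raises},
\]
interleaved with the ordinary moves that do the counting. The block is \emph{accepting} if $\varepsilon=1$.
\item Replace $\sigma$ by $\sigma a$.
\end{enumerate}

This describes a phase without errors in an honest word, whatever happened in earlier phases. A phase containing an error is called \emph{erroneous}. About such a phase we use only two things.

First, the graph has the following shape. A phase consists of ordinary moves and at least one block. A block consists of ordinary moves and drops, then one probe, then ordinary moves and raises.

Second, errors cannot shorten the loop of step~1 that executes $\new(v)$. So in every honest word
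\begin{equation}\label{eq:unit}
u_{n+1}\geq u_n+Z_n .
\end{equation}

The automaton $\A_1$ is the union of the automaton for $\Lambda$ and a \emph{main part}; below, ``run'' refers to the main part. It checks that the input is a path from the initial vertex. It waits, with counter $0$, until the centre of the probe in the first block of some phase. There the run \emph{starts}, and that block counts as chosen. From then on it behaves as follows.
\begin{itemize}
\item It adds $1$ at each $\bullet$.
\item In each later phase it chooses exactly one block.
\item In chosen blocks it subtracts $1$ at each $\ominus$ and adds $1$ at each $\oplus$. Elsewhere it ignores these signals.
\item It visits an accepting state at the end of each chosen accepting block.
\end{itemize}
An accepting run starts and passes through infinitely many phases. We call runs with these two properties \emph{complete}.

\subsection{The cost of an error}

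Fix an honest word. Consider a run after its start, at a position that is not inside an ordinary move or a probe. If its counter is $C$, its \emph{balance} is $p=C-YZ$. The masses $Y$ and $Z$ at such positions never decrease.

\begin{lemma}\label{l:cost}
\begin{enumerate}
\item An ordinary move, or a probe in a block that is not chosen, leaves $p$ unchanged if it has no error. Otherwise it lowers $p$ by at least $\min(Y,Z)$.
\item At the centre of a probe in a chosen block, the counter is at most the balance before the probe, if the run had already started. The balance after the probe is at most the counter at the centre. Equalities hold if the probe has no error.
\item We always have $p<\min(Y,Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y,Z$ be the masses before a move and $Y',Z'$ the masses after it.

(1) Zero tests, transfers and ignored probes leave the counter unchanged. They also leave the masses unchanged, except that each error raises one mass by $1$. Now consider $\new(x)$ with $x\in G_1$; the other case is symmetric. By Lemma~\ref{l:scan} the counter grows by at most $Z'$. The product $YZ$ grows by $Z'+Y(Z'-Z)$, where $Z'-Z$ is the number of errors. Without errors, both grow by exactly $Z$.

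(2) By Lemma~\ref{l:scan}, the probe has at least $YZ$ signals $\ominus$ and at most $Y'Z'$ signals $\oplus$. Without errors, both numbers equal $YZ$.

(3) After the probe in which the run starts, $p\leq0<\min(Y,Z)$. Later only a raise can increase $p$. It does so by at most $1$, after having increased both masses.
\end{proof}

The \emph{special block} of an erroneous phase is the block containing the last error of the phase. If that error lies in no block, the special block is the first block of the phase.

\begin{lemma}\label{l:special}
In an erroneous phase, every complete run that starts in this phase or earlier chooses the special block.
\end{lemma}

\begin{proof}
Suppose that an error occurs after the start of the run and outside its chosen blocks. By Lemma~\ref{l:cost}(1) and (3), the balance becomes negative. Raises come after the probe of their block, so the balance cannot increase before the next chosen probe. By Lemma~\ref{l:cost}(2), the run cannot reach the centre of that probe.

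So every error after the start of a complete run lies in a chosen block. This settles the case where the last error of the phase comes after the start. Otherwise the run starts in this phase, and so chooses the first block. The last error then lies in that block or before it, so the first block is special.
\end{proof}

Now let phase $n$ be free of errors, with words $\sigma$ and $\sigma a$. By Lemma~\ref{l:cost}, a run that enters this phase with balance $p$ can take $B(k,\varepsilon)$ if and only if
\begin{equation}\label{eq:threshold}
p\geq(2r_\sigma(k)+\varepsilon)u_n .
\end{equation}
Its balance then increases by
\begin{equation}\label{eq:gain}
g_n(k)=2r_{\sigma a}(k)u_{n+1}-2r_\sigma(k)u_n .
\end{equation}
This number does not depend on $\varepsilon$. It increases along $<_\sigma$, because $u_{n+1}>u_n$ and $<_{\sigma a}$ extends $<_\sigma$.

\begin{lemma}\label{l:step}
Suppose that phases $n$ and $n+1$ have no error and that a run takes $B(k,\varepsilon)$ in phase $n$. Then the blocks it can take in phase $n+1$ are $B(k,0)$ and the blocks $B(l,0)$, $B(l,1)$ with $l<_{\sigma a}k$.
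\end{lemma}

\begin{proof}
The balance after phase $n$ is $2r_{\sigma a}(k)u_{n+1}+\rho$. Here $\rho=0$ if the run starts in phase $n$, and $\rho=p-2r_\sigma(k)u_n$ otherwise. By \eqref{eq:threshold}, Lemma~\ref{l:cost}(3) and~\eqref{eq:unit}, we have $0\leq\rho<Z_n\leq u_{n+1}$. Now apply~\eqref{eq:threshold} to phase $n+1$.
\end{proof}

\subsection{Words with finitely many errors}

Let $W_n$ be the set of honest words with infinitely many phases for which $n$ is the least number such that no phase from $n$ on is erroneous. This is a $\bP{2}$ set. For $w\in W_n$, let $f_n(w)$ be the word stored at the start of phase $n$, followed by the letters chosen from that phase on. The map $f_n$ is continuous.

\begin{lemma}\label{l:finite}
A word $w\in W_n$ is accepted by $\A_1$ if and only if $f_n(w)\in L$.
\end{lemma}

\begin{proof}
Let $x=f_n(w)$. By Lemma~\ref{l:step}, the elements $k$ chosen by a complete run eventually form a non-increasing sequence for $<_x$, with a strict decrease at every accepting block. So acceptance implies $x\in L$.

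Conversely, let $0=k_0>_xk_1>_x\cdots$. Start in phase $n$, in the block $B(0,0)$. Keep choosing $B(k_i,0)$ until a phase offers $B(k_{i+1},1)$, then choose that block, and continue in this way. By Lemma~\ref{l:step} this is an accepting run.
\end{proof}

Sending $x$ to the exact word whose chosen letters spell $x$ is therefore a continuous reduction of $L$ to $\lang(\A_1)$.

\subsection{Words with infinitely many errors}

Let $W_\infty$ be the $\bP{2}$ set of honest words with infinitely many erroneous phases. Fix $w\in W_\infty$, with erroneous phases $n_0<n_1<\cdots$. The $j$-th \emph{gate} is the centre of the probe in the special block of phase $n_j$. A run \emph{passes} the gate if it reaches it with that block chosen. By Lemma~\ref{l:special}, a complete run passes all gates from some point on.

Let $\mu_j$ be the largest counter value with which a run passes gate $j$, or $-1$ if no run does. The balance does not increase between the start of a phase and the chosen probe. So Lemma~\ref{l:cost} and~\eqref{eq:unit} give
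\begin{equation}\label{eq:narrow}
\mu_j<Z_{n_j}\leq u_{n_j+1}.
\end{equation}

Define a graph whose nodes of \emph{level} $j$ are the pairs $(j,c)$ with $0\leq c\leq\mu_j$. There is an edge from $(j,c)$ to $(j+1,c')$ if the automaton, passing gate $j$ with counter $c$, can go on to pass gate $j+1$ with counter $c'$. The edge is \emph{accepting} if this can be done through an accepting state. Its \emph{gain} is $c'-c$. Monotonicity of runs gives:
\begin{itemize}
\item[(M)] If $(j,c)$ has an edge and $c\leq d\leq\mu_j$, then $(j,d)$ has an edge of the same gain, which is accepting if the first one is.
\end{itemize}
It also shows that $w$ is accepted if and only if some infinite path has infinitely many accepting edges. Finally, a computation from $(j,c)$ can be shifted up to part of an actual run. Hence the bound of Lemma~\ref{l:cost}(3), and with it Lemma~\ref{l:step}, applies to such computations.

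Let $\delta_j$ be the largest gain of an edge leaving level $j$, or $0$ if there is no such edge. An edge is \emph{best} if no edge from the same node has a larger gain. The next lemma is the reason why $B(k,1)$ has the same gain as $B(k,0)$, and a threshold halfway to the next element.

\begin{lemma}\label{l:key}
If a node $(j,c)$ has an outgoing edge, then it has an edge of gain $\delta_j$ or an accepting best edge.
\end{lemma}

\begin{proof}
If $n_{j+1}=n_j+1$, there is no choice between the two gates, so all edges have the same gain. Suppose therefore that phase $n=n_j+1$ has no error, and let $\sigma$ be the word stored at its start. From $(j,c)$ the automaton enters phase $n$ with balance $c+b$, where $b$ does not depend on $c$. Let $k(c)$ be the $<_\sigma$-greatest element $k$ with $2r_\sigma(k)u_n\leq c+b$. It exists because the node has an edge.

By~\eqref{eq:threshold} and Lemma~\ref{l:step}, the automaton can choose $B(k(c),0)$ in all the phases $n,\dots,n_{j+1}-1$, and it can never choose a greater element in them. By~\eqref{eq:gain}, this choice gives the largest balance at the start of phase $n_{j+1}$. The remaining way to the gate has a fixed effect on the counter. So this choice gives a best edge, and its gain is a non-decreasing function of $k(c)$.

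Suppose that this gain is less than $\delta_j$. Then some node $(j,d)$ has $k(d)>_\sigma k(c)$. By~\eqref{eq:narrow} we have $d-c<u_n$, and so
\[
c+b>d+b-u_n\geq 2\big(r_\sigma(k(c))+1\big)u_n-u_n=\big(2r_\sigma(k(c))+1\big)u_n .
\]
Thus in phase $n$ the automaton may take the accepting block $B(k(c),1)$ instead of $B(k(c),0)$. The gain is the same, so we obtain an accepting best edge.
\end{proof}

The \emph{height} of $(j,c)$ is $c-\sum_{i<j}\delta_i$. It never increases along an edge. A node is \emph{live} if an infinite path starts from it. By (M), a node above a live node of the same level is live.

\begin{lemma}\label{l:char}
The word $w$ is accepted if and only if one of the following holds.
\begin{itemize}
\item[(I)] Some infinite path of constant height has infinitely many accepting edges.
\item[(II)] For every $m\in\N$ there is an accepting edge with a live target, whose source has level at least $m$ and height at most $-m$.
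\end{itemize}
\end{lemma}

\begin{proof}
Along a path with infinitely many accepting edges, the height is eventually constant or tends to $-\infty$. This gives (I) or (II). Clearly (I) implies acceptance.

Assume (II). Then every sufficiently large level $j$ has a live node. Let $\lambda_j$ be the lowest one.

\emph{First case: infinitely many $\lambda_j$ have an accepting edge to a live node.} By (M), all live nodes of those levels have such an edge. So we can follow live nodes forever and take infinitely many accepting edges.

\emph{Second case: only finitely many do.} A best edge from $\lambda_j$ has a live target, so for large $j$ it is not accepting. By Lemma~\ref{l:key} its gain is then $\delta_j$. By (M), every live node of a large level has an edge to a live node of the same height.

Take such a node, of level $j$ and height $\eta$, and an edge given by (II) for some $m\geq\max(j,-\eta)$. Move at height $\eta$ to the level of the source of that edge. We arrive at or above the source. By (M) we can then take an accepting edge to a live node. Repeating this gives a path with infinitely many accepting edges.
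\end{proof}

\begin{proof}[End of proof of Proposition~\ref{p:one}]
For $w\in W_\infty$, the first $j$ levels of the graph are determined by a finite prefix of $w$. By K\"onig's lemma, liveness of a given node is therefore a closed condition on $w\in W_\infty$. So (II) is a $\bP{3}$ condition. A path of constant height is determined by its first node, so (I) is a $\bS{3}$ condition. Hence $D=\Lambda\cup(\lang(\A_1)\cap W_\infty)$ is in $\bD{4}$. Every accepted word outside $D$ lies in some $W_n$, and Lemma~\ref{l:finite} finishes the proof.
\end{proof}

\subsection{Consequences}

\begin{proof}[End of proof of Theorem~\ref{thm:borel}]
In Proposition~\ref{p:one}, the complement of $\lang(\A_1)$ is the union of the $\bD{4}$ set $\Gamma^\omega\setminus(D\cup\bigcup_nW_n)$ and the sets $f_n^{-1}(\Sigma^\omega\setminus L)$. Since also $L\leq_W\lang(\A_1)$, we get for every countable $\alpha\geq4$
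\begin{equation}\label{eq:same}
L\in\bS{\alpha}\iff\lang(\A_1)\in\bS{\alpha},\qquad\qquad L\in\bP{\alpha}\iff\lang(\A_1)\in\bP{\alpha}.
\end{equation}
This proves the theorem at all levels $\alpha\geq4$.

There are regular complete sets at levels $1$ and $2$, and a $\bS{3}$-complete set in $\BCL{1}$ is given in~\cite{FS14}. It remains to treat $\bP{3}$. View a word over $\{a,b\}$ as a walk from $0$, with $a$ as a step up and $b$ as a step down. Let an automaton follow the walk with its counter, except that on $a$ it may skip the increment and visit an accepting state.

If it accepts, the walk is non-negative and tends to infinity. Conversely, it accepts such a walk by skipping, for each $i$, the last step from $i$ to $i+1$. So its language is in $\bP{3}$. Map a sequence $(m_i)\in\N^\omega$ to the walk which at stage $i$ climbs to $i+1$ and then descends to $\min(m_i,i)$. This reduces the $\bP{3}$-complete set $\{(m_i)\mid\lim m_i=\infty\}$ of \cite[Section~23.A]{Kec95} to the language.
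\end{proof}

\begin{corollary}
It is consistent with $\mathbf{ZFC}$ that some $\omega$-language in $\BCL{1}$ is neither Borel nor $\mathbf{\Sigma}^1_1$-complete.
\end{corollary}

\begin{proof}
By a result of Harrington~\cite{Har78}, it is consistent that some $L\in\Sigma^1_1$ is neither Borel nor $\mathbf{\Sigma}^1_1$-complete; see \cite[Section~4]{FS21}. Then $\lang(\A_1)$ is not Borel, and by Proposition~\ref{p:one} it reduces to $L$ by a Borel map. Kechris~\cite{Kec97} proved that $\mathbf{\Sigma}^1_1$-completeness under Borel reductions implies completeness under continuous ones. So $\lang(\A_1)$ is not complete.
\end{proof}

\begin{corollary}
It is $\Pi^1_2$-hard to decide whether the language of a $1$-blind-counter automaton is Borel. The same holds for membership in $\bS{\alpha}$, and in $\bP{\alpha}$, for any fixed countable $\alpha\geq4$.
\end{corollary}

\begin{proof}
These problems are $\Pi^1_2$-hard for one counter automata with zero tests~\cite{Fin09}, whose languages are uniformly $\Sigma^1_1$. Apply Proposition~\ref{p:one} and~\eqref{eq:same}.
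\end{proof}

\section{The equivalence and the inclusion problems}\label{sec:decision}

In this section the alphabet is part of the input.

\begin{theorem}\label{thm:decision}
The inclusion and equivalence problems for $k$-blind-counter B\"uchi automata are $\Pi^1_2$-complete for every $k\geq2$, and $\Sigma^0_2$-complete for $k=1$.
\end{theorem}

The upper bound for $k=1$ rests on a Ramsey argument in the style of B\"uchi. Let $\A$ have one blind counter, with sets $U_\kappa$, $V_\kappa$ as in Section~\ref{sec:missing}. Let $\B$ have any number of blind counters.

For a finite word $v$, define a graph $E(v)$ on the configurations of $\B$. It has an edge from $\gamma$ to $\gamma'$ if $\B$ has a run on $v$ from $\gamma$ to some configuration $\succeq\gamma'$. The edge is accepting if some such run visits an accepting state. Let $E_R(v)$ be the finite subgraph on the configurations whose counters are all at most $R$. Call $(u,v)$ an \emph{$R$-lasso} if in $E_R(v)$ some cycle with an accepting edge is reachable from a vertex belonging to $M_\B(u)$.

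\begin{lemma}\label{l:lasso}
We have $\lang(\A)\subseteq\lang(\B)$ if and only if there is $R$ such that, for all $\kappa$, every pair in $U_\kappa\times V_\kappa$ is an $R$-lasso.
\end{lemma}

\begin{proof}
Suppose that $R$ exists, and let $w\in\lang(\A)$. By Lemma~\ref{l:cut} and Ramsey's theorem, $w=uv_1v_2\cdots$, where $u\in U_\kappa$, all $v_i$ are in $V_\kappa$, and all the graphs $E_R(v_i)$ are equal and have the same accepting edges. Since $(u,v_1)$ is an $R$-lasso, monotonicity gives an accepting run of $\B$ on $w$.

Suppose now that for every $R$ some pair $(u_R,v_R)\in U_{\kappa_R}\times V_{\kappa_R}$ is not an $R$-lasso. By Fact~\ref{f:wqo} and a diagonal argument, we may restrict $R$ to an infinite set on which the following hold.
\begin{itemize}
\item The configuration $\kappa_R$ is a constant $\kappa$.
\item The sets $M_\B(u_R)$ are non-decreasing. Let $u$ be the first of the words $u_R$.
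\item The graphs $E(v_R)$ converge to a graph $E$: for each pair of configurations, being an edge and being an accepting edge eventually do not depend on $R$.
\end{itemize}
In $E$, no cycle with an accepting edge is reachable from $M_\B(u)$. Otherwise $(u_R,v_R)$ would be an $R$-lasso for large $R$.

Fix a configuration $\gamma$. Its sets of successors in $E$ and in each $E(v_R)$ are downward closed. By Dickson's lemma, the complement of the first set has finitely many minimal elements. For large $R$, none of these is a successor in $E(v_R)$. So for large $R$ every edge of $E(v_R)$ leaving $\gamma$ is an edge of $E$. The same argument applies to accepting edges.

Choose $R_1,R_2,\dots$ successively, so that these two statements hold for $v_{R_i}$ at each of the finitely many configurations reachable on $uv_{R_1}\cdots v_{R_{i-1}}$. The word $w=uv_{R_1}v_{R_2}\cdots$ is in $\lang(\A)$. An accepting run of $\B$ on $w$ would give a path $\gamma_1,\gamma_2,\dots$ in $E$ that starts in $M_\B(u)$ and has infinitely many accepting edges. By Dickson's lemma there would be $i<j$ with $\gamma_i\preceq\gamma_j$ and an accepting edge in between. Redirecting the edge into $\gamma_j$ to $\gamma_i$ would close a forbidden cycle. Hence $w\notin\lang(\B)$.
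\end{proof}

\begin{proof}[End of proof of Theorem~\ref{thm:decision}]
\emph{Two or more counters.} Both problems are in $\Pi^1_2$, since the languages are uniformly $\Sigma^1_1$. Deciding from an index whether a $\Sigma^1_1$ set $L$ equals $\Sigma^\omega$ is $\Pi^1_2$-complete~\cite{CC89,Fin09}. Take $\A_2$ from Lemma~\ref{l:two}, and let $\A_2'$ be the same automaton with every block treated as accepting. Then $\lang(\A_2')=\Lambda\cup h(\Sigma^\omega)$. This set is included in $\lang(\A_2)$ if and only if it equals $\lang(\A_2)$, and this happens if and only if $L=\Sigma^\omega$.

\emph{One counter.} Membership in $U_\kappa$, membership in $V_\kappa$ and being an $R$-lasso are decidable. By Lemma~\ref{l:lasso}, both problems are in $\Sigma^0_2$.

For hardness we reduce the $\Sigma^0_2$-complete problem of whether a register machine halts on only finitely many inputs. Let $x$ be its input register and $y$ a new register. Consider a program, now with plain decrements, that repeats the following \emph{round}. It loads an input by $(y^+)^*(y^-x^+)^*y^0$ and runs the machine. If the machine halts, it empties all registers by loops ending in zero tests.

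The automaton $\A$ checks that the word is a path from the initial vertex. It adds $1$ at every increment, subtracts $1$ at every decrement, and visits an accepting state at the end of each round. In an honest word all registers are empty at the end of a round, so the counter would there be minus the number of errors. Hence the honest words accepted by $\A$ are the exact words with infinitely many rounds. They correspond to the sequences of inputs on which the machine halts.

The automaton $\B$ accepts $\Lambda$, and it may also proceed as follows, as in~\cite{FS14}. It first raises its counter to an arbitrary value. Then, in rounds of its choice, it subtracts $1$ at each $y^+$, adds $1$ at each $y^-$ of the loading loop, and visits an accepting state. It accepts an exact word with infinitely many rounds if and only if some input is used infinitely often.

So $\lang(\A)\subseteq\lang(\B)$ if and only if the machine halts on finitely many inputs. This inclusion is equivalent to $\lang(\A)\cup\lang(\B)=\lang(\B)$, so equivalence is hard as well.
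\end{proof}

Taking $\lang(\A)=\Sigma^\omega$ in Lemma~\ref{l:lasso} shows in addition that universality is in $\Sigma^0_2$ for any number of blind counters.

\section{Concluding remarks}

The Borel hierarchy of $\BCL{k}$ is that of the effective analytic sets for every $k\geq1$. Its Wadge hierarchy is that of the effective analytic sets exactly when $k\geq2$. This is also exactly the range in which inclusion and equivalence are $\Pi^1_2$-complete.

We have not determined the full list of Wadge degrees of $\BCL{1}$. By Proposition~\ref{p:one} they are cofinal among the degrees of the Borel sets in $\Sigma^1_1$, and by Theorem~\ref{thm:missing} they have gaps. It would be interesting to know whether every arithmetical set is Wadge equivalent to an $\omega$-language accepted with one blind counter.

\end{document}
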